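\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{A Short Proof of the Free Bobkov Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Shlyakhtenko's free analog of Bobkov's inequality, and of the equivalent non-local isoperimetric inequality for the semicircle law. The proof rests on one observation: in quantile coordinates, the isoperimetric deficit of a finite union of intervals is a concave function of its first boundary point. Boundary points can therefore be removed one at a time without increasing the deficit.
\end{abstract}

\section{Introduction.}
Let $\gamma$ be the standard Gaussian measure on $\mathbb{R}^d$, and let $I$ be the Gaussian isoperimetric profile. Bobkov \cite{Bobkov1996,Bobkov1997} showed that Gaussian isoperimetry can be expressed as an inequality for smooth functions $f:\mathbb{R}^d\to[0,1]$, one form of which is
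$$
I\left(\int f\,d\gamma\right)-\int I\circ f\,d\gamma\leq\int\Vert\nabla f\Vert\,d\gamma .
$$
Semigroup and martingale proofs can be found in \cite{BakryLedoux,BartheMaurey}.

In free probability, the roles of $\gamma$ and $\nabla$ are played by the semicircle law and the difference quotient \cite{Voiculescu}. Shlyakhtenko \cite{Shlyakhtenko} recently found the corresponding inequality in one variable. The purpose of this note is to give a simpler proof of his result.

\begin{theorem}[Shlyakhtenko]\label{thrm:functions}
For every measurable $f:[-1,1]\to[0,1]$,
\begin{equation}\label{eq:main}
J\left(\int f\,d\sigma\right)-\int J\circ f\,d\sigma\leq
\iint\left|\frac{f(x)-f(y)}{x-y}\right|d\sigma(x)\,d\sigma(y).
\end{equation}
\end{theorem}

In this statement $\sigma$ is the probability measure on $[-1,1]$ with density $\rho(x)=\frac{2}{\pi}\sqrt{1-x^2}$, and
$$
J(u)=\frac{8}{3\pi}\left(1-\alpha(u)^2\right)^{3/2},
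$$
where $\alpha:[0,1]\to[-1,1]$ is defined by $\sigma([-1,\alpha(u)])=u$. We write $\mathscr{E}(f)$ for the right-hand side of \eqref{eq:main}, which may be infinite.

The energy of a set $X\subset[-1,1]$ is
$$
E(X)=\frac12\mathscr{E}(1_X)=\int_X\int_{[-1,1]\setminus X}\frac{d\sigma(y)\,d\sigma(x)}{|x-y|}.
$$
As $J$ vanishes at $0$ and $1$, the case $f=1_X$ of \eqref{eq:main} is the inequality in the next theorem. The equality there shows that $J$ cannot be improved.

\begin{theorem}[Shlyakhtenko]\label{thrm:sets}
For every measurable $X\subset[-1,1]$,
$$
2E(X)\geq J(\sigma(X))=2E([-1,\alpha(\sigma(X))]).
$$
\end{theorem}

The proof in \cite{Shlyakhtenko} introduces a family of semicircular measures $\sigma_c$ of mass $c\leq1$. It establishes a monotonicity property for differences of their quantile maps, splits the energy into a linear term and a term that counts inversions, and uses these to compare the deficits of a set for different values of $c$. A second route in the same paper goes through a discrete inequality for roots of Hermite polynomials, which we neither use nor reprove.

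We work with $\sigma$ alone. Keeping the rest of a set fixed, we move its first boundary point and let the measure of the set change. The deficit $2E(X)-J(\sigma(X))$ turns out to be concave along this motion (Lemma~\ref{lem:concave}). Its minimum is thus attained at one of the two ends of the motion, and at both ends the set has fewer boundary points. Concavity is checked by computing one second derivative, whose sign comes from the convexity of $\alpha'$ and the inequality $4x\leq(1+x)^2$.

Moving endpoints is a familiar device for the ordinary weighted perimeter on the line; see \cite{BobkovHoudre,deCastro,RCBM}, where intervals are shifted at constant measure. For Lebesgue measure on an interval, the non-local rearrangement inequality analogous to Theorem~\ref{thrm:sets} is due to Garsia and Rodemich \cite{GarsiaRodemich}. From \cite{Shlyakhtenko} we keep the general plan: evaluate the energy of an initial interval by the Cauchy transform, treat finite unions of intervals by induction and complementation in quantile coordinates, and pass to functions through level sets. The new step is Lemma~\ref{lem:concave}, with its supporting estimate, Lemma~\ref{lem:estimate}. Section~\ref{sec:functions} is standard; we give its proofs in full so that the note is self-contained.

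\section{Proof of Theorem~\ref{thrm:sets} for finite unions of intervals.}\label{sec:sets}
The symmetry of $\sigma$ gives $\alpha(1-u)=-\alpha(u)$ and $J(1-u)=J(u)$. From $\alpha'=1/(\rho\circ\alpha)$ we obtain, on $(0,1)$,
\begin{equation}\label{eq:derivatives}
\alpha'=\frac{\pi}{2\sqrt{1-\alpha^2}}>1,\qquad
\alpha''=\frac{\pi^2}{4}\,\frac{\alpha}{(1-\alpha^2)^2},\qquad
J'=-4\alpha .
\end{equation}
In particular $\alpha''$ is increasing, so $\alpha'$ is convex.

\begin{lemma}\label{lem:estimate}
If $0<u<v<1$, then $\displaystyle\alpha''(1+u-v)\leq\frac{1}{(\alpha(v)-\alpha(u))^2}$.
\end{lemma}
\begin{proof}
Put $w=1+u-v$ and $x=\alpha(w)$. Since $\alpha'$ is convex, so is the function $s\mapsto\alpha(s+v-u)-\alpha(s)$ on $[0,w]$. It equals $1-x$ at both $s=0$ and $s=w$, so evaluating it at $s=u$ gives $0<\alpha(v)-\alpha(u)\leq1-x$. By \eqref{eq:derivatives},
\[
\alpha''(w)=\frac{\pi^2}{16}\cdot\frac{4x}{(1+x)^2}\cdot\frac{1}{(1-x)^2}
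\leq\frac{1}{(1-x)^2}\leq\frac{1}{(\alpha(v)-\alpha(u))^2}.\qedhere
\]
\end{proof}

We next verify the equality in Theorem~\ref{thrm:sets}.

\begin{lemma}\label{lem:initial}
For $0\leq u\leq1$ we have $2E([-1,\alpha(u)])=J(u)$.
\end{lemma}
\begin{proof}
The Cauchy transform of $\sigma$ is $G(z)=\int(z-y)^{-1}d\sigma(y)=2(z-\sqrt{z^2-1})$, so $\operatorname{Re}G(x+i\varepsilon)\to2x$ uniformly on $[-1,1]$ as $\varepsilon\downarrow0$. Let $a=\alpha(u)$. An antisymmetric kernel integrates to zero over $[-1,a]^2$, and therefore
$$
\int_{-1}^a\int_a^1\frac{y-x}{(y-x)^2+\varepsilon^2}\,d\sigma(y)\,d\sigma(x)
=-\int_{-1}^a\operatorname{Re}G(x+i\varepsilon)\,d\sigma(x).
$$
Letting $\varepsilon\downarrow0$, with monotone convergence on the left, we find
\[
E([-1,a])=-2\int_{-1}^a x\,d\sigma(x)=\frac{4}{3\pi}(1-a^2)^{3/2}.\qedhere
\]
\end{proof}

Now let $A\subset[0,1]$ be a finite union of intervals, of Lebesgue measure $|A|$. The map $\alpha$ carries Lebesgue measure to $\sigma$, so the energy and the deficit of the set $\alpha(A)$ are
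$$
P(A)=\int_A\int_{[0,1]\setminus A}\frac{dv\,du}{|\alpha(u)-\alpha(v)|},\qquad D(A)=2P(A)-J(|A|).
$$
Both are unchanged when $A$ is replaced by its complement. Lemma~\ref{lem:initial} says that $2P([0,u])=J(u)$. It also shows that $P(A)$ is finite, since $1_A$ is almost everywhere a finite linear combination of functions $1_{[0,u]}$.

\begin{lemma}\label{lem:concave}
Let $0<c\leq1$ and let $B\subset[c,1]$ be a finite, possibly empty, union of intervals. Then $\varphi(u)=D([0,u]\cup B)$ is concave on $[0,c]$.
\end{lemma}
\begin{proof}
Let $r=|B|\leq1-c$. The energy of a disjoint union of two sets is the sum of their energies minus twice their interaction. Hence
$$
\varphi(u)=2P(B)+J(u)-J(u+r)-4\int_0^u\int_B\frac{dv\,ds}{\alpha(v)-\alpha(s)}.
$$
The double integral is at most $P(B)<\infty$, so $\varphi$ is continuous on $[0,c]$. For $0<u<c$, differentiating twice and using $J''=-4\alpha'$ gives
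\begin{equation}\label{eq:second}
\frac14\varphi''(u)=\alpha'(u+r)-\alpha'(u)-\alpha'(u)\int_B\frac{dv}{(\alpha(v)-\alpha(u))^2}.
\end{equation}
The integrand decreases on $[c,1]$, so replacing $B$ by $[1-r,1]$ does not increase the integral. By Lemma~\ref{lem:estimate},
$$
\int_B\frac{dv}{(\alpha(v)-\alpha(u))^2}\geq\int_{1-r}^1\alpha''(1+u-v)\,dv=\alpha'(u+r)-\alpha'(u).
$$
Since $\alpha'(u)>1$, it follows from \eqref{eq:second} that $\varphi''(u)\leq0$.
\end{proof}

\begin{lemma}\label{lem:intervals}
If $X\subset[-1,1]$ is a finite union of intervals, then $2E(X)\geq J(\sigma(X))$.
\end{lemma}
\begin{proof}
We have to show that $D(A)\geq0$ for $A=\alpha^{-1}(X)$. Ignoring finite sets, let $u_1<\dots<u_n$ be the jumps of $1_A$ in $(0,1)$, and put $u_{n+1}=1$. We use induction on $n$. If $n=0$, then $D(A)=0$. If $n\geq1$, we may assume, after passing to the complement if necessary, that $A=[0,u_1]\cup B$ with $B\subset[u_2,1]$. Lemma~\ref{lem:concave} with $c=u_2$ gives
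$$
D(A)\geq\min\bigl\{D(B),\,D([0,u_2]\cup B)\bigr\}.
$$
Both sets on the right have fewer than $n$ jumps, so the minimum is nonnegative.
\end{proof}

\section{Proof of Theorem~\ref{thrm:functions}.}\label{sec:functions}
For a measurable $f:[-1,1]\to[0,1]$, denote the left-hand side of \eqref{eq:main} by $\mathscr{J}(f)$, and let $X_t=\{x:f(x)>t\}$. The following lemma is an instance of the convexity of $\Phi$-entropies \cite{LatalaOleszkiewicz}. We prove it through the joint convexity of the Bregman divergence \cite{BauschkeBorwein}.

\begin{lemma}\label{lem:levels}
$\displaystyle\mathscr{J}(f)\leq\int_0^1J(\sigma(X_t))\,dt$.
\end{lemma}
\begin{proof}
The function $h=1/\alpha'$ is positive and concave on $(0,1)$, because $h'=-\alpha/(1-\alpha^2)$ is decreasing. Let $R(p,q)=J(q)+J'(q)(p-q)-J(p)$, a continuous function on $[0,1]^2$. In the open square, Taylor's formula gives
$$
R(p,q)=4\int_0^1\frac{(p-q)^2}{h(q+s(p-q))}\,(1-s)\,ds.
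$$
The map $(a,b)\mapsto a^2/b$ is convex for $b>0$ and nonincreasing in $b$. As $h$ is concave, the integrand is convex in $(p,q)$, and so $R$ is convex on $[0,1]^2$.

Since $f(x)=\int_0^11_{X_t}(x)\,dt$ and $\int f\,d\sigma=\int_0^1\sigma(X_t)\,dt$, Jensen's inequality yields
$$
R\left(f(x),\int f\,d\sigma\right)\leq\int_0^1R\bigl(1_{X_t}(x),\sigma(X_t)\bigr)\,dt.
$$
Integrate this against $d\sigma(x)$. The terms containing $J'$ vanish, so the left side becomes $\mathscr{J}(f)$ and the right side becomes $\int_0^1J(\sigma(X_t))\,dt$.
\end{proof}

Suppose first that $f$ is $C^1$. By Sard's theorem, for almost every $t$ the equation $f(x)=t$ has only simple solutions, hence finitely many, and then $X_t$ is a finite union of intervals. Lemmas~\ref{lem:levels} and~\ref{lem:intervals}, together with the identity $|f(x)-f(y)|=\int_0^1|1_{X_t}(x)-1_{X_t}(y)|\,dt$, give
$$
\mathscr{J}(f)\leq\int_0^1J(\sigma(X_t))\,dt\leq\int_0^12E(X_t)\,dt=\mathscr{E}(f).
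$$
This proves \eqref{eq:main} for $C^1$ functions.

For a general $f$, which we may take to be Borel, fix a smooth probability density $\eta$ on $\mathbb{R}$ supported in $[-1,1]$. For $0<\varepsilon<1$ and $x,t\in[-1,1]$, set
$$
T_t(x)=(1-\varepsilon)x+\varepsilon t,\qquad f_\varepsilon(x)=\int_{-1}^1f(T_t(x))\,\eta(t)\,dt.
$$
Then $f_\varepsilon$ is smooth, takes values in $[0,1]$, and converges to $f$ at every Lebesgue point of $f$ in $(-1,1)$ as $\varepsilon\downarrow0$. Concavity of $\rho$ gives $\rho(T_t(x))\geq(1-\varepsilon)\rho(x)$, so a change of variables shows that $\mathscr{E}(f\circ T_t)\leq(1-\varepsilon)^{-3}\mathscr{E}(f)$. By the $C^1$ case and the triangle inequality,
$$
\mathscr{J}(f_\varepsilon)\leq\mathscr{E}(f_\varepsilon)\leq\int_{-1}^1\mathscr{E}(f\circ T_t)\,\eta(t)\,dt\leq(1-\varepsilon)^{-3}\mathscr{E}(f).
$$
Dominated convergence gives $\mathscr{J}(f_\varepsilon)\to\mathscr{J}(f)$, and Theorem~\ref{thrm:functions} follows. Taking $f=1_X$ and recalling Lemma~\ref{lem:initial}, we obtain Theorem~\ref{thrm:sets} for all measurable sets.\qed

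\end{document}
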